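\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}

\title{Almost Every Integer Counts the Groups\\ of Some Squarefree Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"older's formula gives the number of groups of squarefree order $n$ in terms of the
relations $p \mid q-1$ among the primes dividing $n$. Computations of Dennis suggest that
the formula takes every positive integer value. We prove that it takes almost every value:
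for each $K$, it misses only $O_K(x/(\log x)^K)$ integers up to $x$. The proof constructs many
linear polynomials whose values at primes are numbers of groups, and then uses a trace
estimate to show that these values cover almost all integers.
\end{abstract}

\section{Introduction}

Let $G(n)$ be the number of groups of order $n$, up to isomorphism. When $n$ is squarefree,
a formula of H\"older \cite{Hol95} makes the study of $G(n)$ a question about shifted primes.

\begin{definition}
A positive integer $m$ is a \emph{H\"older value} if $m=G(n)$ for some squarefree $n$.
\end{definition}

We write $e(\theta)=e^{2\pi i\theta}$ and $\widehat h(\theta)=\sum_m h(m)e(m\theta)$.
The letter $\ell$ denotes a prime, and $\one[\cdot]$ is the indicator of a condition.
The functions $\Lambda$, $\mu$ and $\varphi$ are those of von Mangoldt, M\"obius and Euler.

It is a well-known conjecture that $G$ takes every positive integer value; see
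\cite{BNV07,CDO08}. The evidence for it comes from squarefree orders. Dennis verified that
every $m<10^7$ is a H\"older value, and the strong form of the conjecture is that every
positive integer is one.

Much of the earlier work concerns how often a given value occurs. Erd\H{o}s \cite{Erd48}
counted the $n\le x$ with $G(n)=1$, and Erd\H{o}s, Murty and Murty \cite{EMM87} treated other
fixed values. Less is known about which values occur. The number of independent sets of any
forest is a H\"older value, so there is a connection with Linek's open problem \cite{Lin89} on
the integers that count independent sets in trees. Chan, Heilman and Panova \cite{CHP26} study
that problem by means of continued fractions. They obtain density one for planar graphs,
but planar graphs do not in general yield H\"older values. We know of no earlier proof that
the H\"older values have positive density.

We prove the following.

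\begin{theorem*}
For every $K>0$, the number of $m\le x$ that are not H\"older values is
$$
O_K\left(\frac{x}{(\log x)^K}\right).
$$
\end{theorem*}

Thus the H\"older values have density one, and they include almost all primes. The theorem
is unconditional. It does not prove the full conjecture, since it allows infinitely many exceptions.

To see why the theorem should hold, let one prime factor $P$ of $n$ vary, while the pattern of
relations $p\mid q-1$ stays fixed. For suitable patterns $G(n)$ is a linear polynomial $AP+B$.
We will find so many patterns that a typical $m$ satisfies $m\equiv B \pmod A$ for about $k$ of them,
where $k$ is a large power of $\log x$. One of the $k$ quotients $(m-B)/A$ ought to be prime.

A direct variance calculation would require an asymptotic formula for prime pairs. We avoid
this by collecting the progressions into blocks with a common modulus. The blocks define a
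graph on the integers, and a spectral estimate for that graph reduces the problem to a few
Fourier frequencies.

The idea of replacing a divisibility condition by its mean comes from Tao \cite{Tao16}, and
the use of traces for this purpose from Helfgott and Radziwi\l\l\ \cite{HR21}. Related graphs
are applied to shifted primes in \cite{OAI26}. For the remaining frequencies we use
Dirichlet polynomials in the manner of Matom\"aki and Radziwi\l\l\ \cite{MR16}.
We prove the versions of these estimates that we need.

\section{Facts about H\"older's formula}

For squarefree $n$, form a directed graph on the primes dividing $n$, with an arc $p\to q$
when $p\mid q-1$.

\begin{proposition}[\cite{Hol95}]
For squarefree $n$ we have
\begin{equation}\label{holder}
G(n)=\sum_S\ \prod_{p\in S}\frac{p^{c(p,S)}-1}{p-1},
\end{equation}
where $S$ runs over the sets of vertices and $c(p,S)$ counts the arcs from $p$ to vertices outside $S$.
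\end{proposition}

A vertex $p\in S$ has weight $0$, $1$ or $p+1$ when $c(p,S)$ is $0$, $1$ or $2$.
In particular, the size of $p$ does not matter if its out-degree is at most one.

\begin{definition}
A \emph{diagram} is a finite acyclic directed graph with all out-degrees at most two, in which
each vertex of out-degree two has in-degree zero and is labelled by an odd prime. Its
\emph{value} is the sum in \eqref{holder}. The labels are \emph{compatible} if they are distinct
and none is $1$ modulo another. An integer is \emph{realizable} if it is the value of a diagram
with compatible labels.
\end{definition}

The following use of Dirichlet's theorem is standard; compare \cite[Section 2]{Mah24}.

\begin{lemma}\label{realize}
If $m$ is realizable, then $m$ is a H\"older value and $2m$ is realizable.
\end{lemma}
\begin{proof}
Order the vertices so that the labelled ones come first and all arcs point forward. To each
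unlabelled vertex in turn, assign an odd prime larger than all earlier ones. Choose it to be $1$
modulo the primes at its in-neighbors and $2$ modulo the other earlier primes. The product of
all the primes has the given graph. For the second claim, add a component consisting of one arc.
\end{proof}

A \emph{branch} is a diagram with a distinguished vertex of out-degree zero, called the outlet.
Its \emph{type} is the pair $(a,b)$, where $a$ is the part of the sum \eqref{holder} in which $S$
omits the outlet, and $b$ is the part in which $S$ contains the outlet, with the outlet's own
weight left out. A single vertex has type $(1,1)$. We use four constructions.
\begin{enumerate}
\item \emph{Gluing} two branches at their outlets multiplies their types coordinatewise.
\item \emph{Extending} a branch, by an arc from its outlet to a new outlet, changes $(a,b)$ to $(a+b,a)$.
In particular $(2,1)$, $(3,2)$ and $(5,3)$ are types.
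\item A vertex labelled $p$, with arcs to the outlet and to another sink, gives type $(p+2,2)$.
Its extension has type $(p+4,p+2)$.
\item Take a branch of type $(a,b)$ with outlet $w$. Add an arc from $w$ to a new sink, and a
vertex labelled $p_0$ with arcs to $w$ and to a new outlet. The new type is
\begin{equation}\label{dbeta}
(d,\beta)=\bigl(a(p_0+2)+2b,\ 2a+b\bigr).
\end{equation}
\end{enumerate}
To check the last two, sum over whether the labelled vertex is in $S$. A vertex labelled $p$
then contributes $p+2$, $2$ or $1$ when zero, one or two of its out-neighbors are in $S$.

Gluing branches of types $(d,\beta)$, $(p+4,p+2)$ and $(P+2,2)$, and extending once, gives
the value $d(p+4)(P+2)+2\beta(p+2)$. We record this as follows.

\begin{proposition}\label{form}
Let $(a,b)$ be the type of a branch without labels, and let $p_0,p,P$ be compatible odd primes.
Define $(d,\beta)$ by \eqref{dbeta} and put $u=p+4$. Then
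$$
duP+2(d+\beta)u-4\beta
$$
is realizable.
\end{proposition}

We next need a large supply of coprime types. The maps $(a,b)\mapsto(2^ia+b,2^ia)$ used
below are the steps of Gosper's continued logarithm; see \cite{BCLM17}.

\begin{lemma}\label{types}
There is an absolute $\delta\in(0,1)$ with the following property. For $b_0\in\{1,2\}$ and all
large $Y$, there is a set $\mathcal T$ of types of branches without labels such that
$$
\sum_{(a,b)\in\mathcal T}\frac1a\ge Y^\delta,
$$
and every $(a,b)\in\mathcal T$ has $b\le a\le Y$, $\gcd(a,b)=1$, $a\equiv3\pmod 6$ and
$b\equiv b_0\pmod 3$.
\end{lemma}
\begin{proof}
Gluing on $i$ copies of $(2,1)$ and extending gives $C_i(a,b)=(2^ia+b,2^ia)$.
Consider the moves $U_i=C_0C_i$ and $V_i=C_0C_iC_0$, and the move $Z$ that glues on $(3,2)$ and extends:
\begin{align*}
U_i(a,b)&=(2^{i+1}a+b,\ 2^ia+b) &&(1\le i\le10),\\
V_i(a,b)&=(2^{i+1}(a+b)+a,\ 2^i(a+b)+a) &&(0\le i\le10),\\
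Z(a,b)&=(3a+2b,\ 3a) &&(\text{allowed only if } 3\nmid b).
\end{align*}
Call $U_i$ and $V_i$ \emph{binary} moves. Suppose that $a,b$ are odd and coprime, and that their
ratio $r=b/a$ lies in $(1/2,3/4)$. Every move gives two odd coordinates. They are coprime, because
a binary move has determinant $\pm2^i$, while $Z$ has determinant $-6$ and $3\nmid 3a+2b$.
The new ratio lies in $(1/2,5/8)$ after a binary move, and in $(2/3,3/4)$ after $Z$.

The image $(a',b')$ determines the move. Its ratio tells us whether the move was $Z$.
For a binary move, $2^i(2b'-a')/(a'-b')$ equals $r$ or $1/(1+r)$. This lies in $(1/2,1)$, which
determines $i$. Then $(a'-b')/2^i$ is odd for $U_i$ and even for $V_i$. Each move is injective
and increases $a$, so distinct sequences of moves starting from $(5,3)$ give distinct pairs.

The sum of $a/a'$ over the binary moves is the decreasing function
$$
\sigma(r)=\sum_{i=1}^{10}\frac1{2^{i+1}+r}+\sum_{i=0}^{10}\frac1{2^{i+1}(1+r)+1}.
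$$
Direct addition gives $\sigma(5/8)>0.96$ and $\sigma(3/4)>0.92$.

Define a \emph{round} to be either one binary move, or a binary move followed by $Z$ and another
binary move. Starting from $(5,3)$, every round begins with $r<5/8$. Since $\gcd(a,b)=1$, at
least one of $U_1,U_2$ and at least one of $V_0,V_1$ gives a second coordinate prime to $3$.
These two moves contribute at least $1/8.625+1/7.5>0.24$ to the sum of $a/a'$. The following move
$Z$ has $a/a'>1/4.25>0.23$. Hence the sum of $a/a'$ over all rounds exceeds
$$
0.96+0.24\cdot0.23\cdot0.92>1.01.
$$
A sequence of moves splits into rounds in at most one way. So $j$ rounds give distinct pairs
with $\sum1/a\ge1.01^j/5$ and $a\le e^{O(j)}$.

Finally, extension permutes the three nonzero pairs modulo $2$ cyclically, and likewise the
eight nonzero pairs modulo $3$. At most $23$ extensions therefore produce the required
residues. This operation preserves coprimality, is at most $24$-to-one, and multiplies $a$
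by at most $2^{23}$. Take $j$ to be a suitably small multiple of $\log Y$.
\end{proof}

\section{Preliminaries}

From now on $x$ is large and $L=\log x$. We begin with two standard sieve estimates.

\begin{lemma}\label{primesieve}
There is an absolute $\eta>0$, with $1/\eta$ an integer, such that the following holds for large $X$.
For each $\ell\le X^\eta$ exclude at most $\min(2,\ell-2)$ nonzero classes modulo $\ell$.
Then $\gg X/(\log X)^3$ primes in $(X,3X/2]$ remain, uniformly in the excluded classes.
\end{lemma}
\begin{proof}
The proportion excluded modulo $\ell$ is at most $\min(1/2,2/(\ell-1))$. Apply the fundamental
lemma \cite[Lemma 6.3]{IK04} in dimension two with level $X^{1/3}$, taking $\eta$ small enough
that the main term is at least half the expected count. A modulus $g$ involves at most
$2^{\omega(g)}$ reduced classes, where $\omega(g)$ counts its prime factors. Cauchy's inequality and
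the Bombieri--Vinogradov theorem bound the total remainder by $O(X/(\log X)^{10})$.
\end{proof}

For the rest of this section fix $C'>0$ and let $2\le z\le L^{C'}$. Implied constants may depend on $C'$.
Put $W=\prod_{\ell\le z}\ell$ and $J=\lceil\sqrt L\rceil$, and define
\begin{equation}\label{nu}
\nu(t)=\frac W{\varphi(W)}\sum_{\substack{g\mid\gcd(t,W)\\ \omega(g)\le2J}}\mu(g),
\qquad f=\Lambda-\nu.
\end{equation}
Bonferroni's inequality gives $\nu(t)\ge\one[\gcd(t,W)=1]$. The second moment of the divisor
function gives
\begin{equation}\label{fsquare}
\sum_{t\le y}f(t)^2\ll yL^4\qquad(y\le x).
\end{equation}

\begin{lemma}\label{brun}
\begin{enumerate}
\item Exclude $w_\ell\le2$ classes modulo each $\ell\le z$. An interval of length $y\le x$ then contains
$y\prod_{\ell\le z}(1-w_\ell/\ell)+O(xe^{-\sqrt L})$ remaining integers.
\item For every $H$, uniformly in $q\le z$, $y\le x$ and $t_0$,
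$$
\sum_{t\le y,\ t\equiv t_0\,(q)}f(t)\ll_H xL^{-H}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Truncate inclusion-exclusion after $2J$ and after $2J+1$ prime factors. There are
$(2z)^{O(J)}=x^{o(1)}$ rounding errors, and the omitted densities total at most
$$
\sum_{i>2J}\frac1{i!}\Bigl(\sum_{\ell\le z}\frac2\ell\Bigr)^i\ll e^{-\sqrt L}.
$$
This proves (1). It also shows that replacing $\nu(t)$ by $(W/\varphi(W))\one[\gcd(t,W)=1]$
changes the sum in (2) by $O(xLe^{-\sqrt L})$. By (1), the sum of the latter function over the
progression has main term $y/\varphi(q)$ if $\gcd(t_0,q)=1$, and is zero otherwise.
Now (2) follows from the Siegel--Walfisz theorem.
\end{proof}

We quote four classical bounds. The first two are the dual large sieve and the mean value
theorem \cite[Theorems 7.7 and 9.1]{IK04}. The third is given by the exponent pair $(1/6,2/3)$
\cite{GK91}. The fourth follows from Siegel's theorem and the Vinogradov--Korobov zero-free
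region; see \cite[Section 2]{MRT19}.

\begin{lemma}\label{classical}
Let $1\le M<M'\le2M$.
\begin{enumerate}
\item If $\alpha_1,\dots,\alpha_k$ are $1/R$-separated modulo $1$, then
$\sum_n|\sum_i e(n\alpha_i)|^2\ll Rk$, where $n$ runs over an interval of length $R\ge1$.
\item $\int_{-T}^T|\sum_{n\le M}a_nn^{i\tau}|^2\,d\tau\ll(T+M)\sum|a_n|^2$.
\item Uniformly in the residue class,
$$
\sum_{M<n\le M',\ n\equiv n_0\,(q)}n^{i\tau}\ll\frac M{1+|\tau|}+M^{1/2}(1+|\tau|)^{1/6}.
$$
\item Let $g$ be $\mu$ or $\Lambda$, and let $\chi$ be a character of modulus at most $L^{C'}$.
For $x^{1/6}\le M\ll x$, $|\tau|\le2x$ and every $H$,
$$
\sum_{M<n\le M'}g(n)\chi(n)n^{i\tau}\ll_H\frac M{1+|\tau|}+ML^{-H}.
$$
\end{enumerate}
\end{lemma}

The next lemma passes from exponential sums to Dirichlet polynomials. The averaging in its
proof is due to Saffari and Vaughan \cite{SV77}.

\begin{lemma}\label{parseval}
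Let $a_n$ be supported on $[x/20,9x]$, let $2\le R\le\sqrt x$, and put $T=x/R$. Then
$$
\int_{-1/R}^{1/R}\Bigl|\sum a_ne(n\vartheta)\Bigr|^2d\vartheta
\ll\frac1x\int_{-\infty}^\infty\Bigl|\sum a_nn^{i\tau}\Bigr|^2\min(1,T^2/\tau^2)\,d\tau.
$$
\end{lemma}
\begin{proof}
By Gallagher's lemma \cite[Lemma 1]{Gal70}, the left side is
$\ll R^{-2}\int|\sum_{y<n\le y+R/2}a_n|^2dy$. Write the inner sum as the difference of the sums
over $(y,y+v]$ and $(y+R/2,y+v]$, and average over $R\le v\le2R$. After translating $y$ in
the second sum, we get
$$
\ll R^{-3}\int_0^{2R}\!\!\int\Bigl|\sum_{y<n\le y+v}a_n\Bigr|^2dy\,dv
\ll \frac{x}{R^2}\sup_{0<\lambda\ll1/T}\int_0^\infty\Bigl|\sum_{y<n\le e^\lambda y}a_n\Bigr|^2\frac{dy}y.
$$
Here we put $v=(e^\lambda-1)y$ and used $y\asymp x$. By Plancherel's theorem in the variable
$\log y$, the last integral is $\ll\int|\sum a_nn^{i\tau}|^2\min(\lambda^2,\tau^{-2})\,d\tau$.
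\end{proof}

Fix a smooth function $\psi$ with $0\le\psi\le1$, supported on $[1/20,2]$ and equal to $1$ on $[1/10,1]$.

\begin{lemma}\label{sparse}
Let $xL^{-C'}\le N\le x/2$, $q\le z$ and $0\le\alpha\le3$, and put
$$
F(\tau)=\sum_{t\equiv t_0\,(q)}f(t)\psi(t/N)(t+\alpha)^{i\tau}.
$$
If $\X\subseteq[-x,x]$ has measure $|\X|\le x^{1/40}$, then $\int_\X|F|^2\ll_Hx^2L^{-H}$ for every $H$.
\end{lemma}
\begin{proof}
Let $T_0=L^{H_0}$, with $H_0$ a large constant. Exponents written $O(1)$ do not depend on $H_0$.
Partial summation and Lemma \ref{brun}(2) deal with $|\tau|\le T_0$, so we remove this interval
from $\X$. If $\gcd(t_0,q)>1$, then $\Lambda$ contributes $O(L^2)$ to $F$ and may be dropped.

With $w=N^{1/5}$, Vaughan's identity on the support of the sum reads
$$
\Lambda=\mu_{\le w}*\log-\mu_{\le w}*\Lambda_{\le w}*1+\mu_{>w}*\Lambda_{>w}*1.
$$
The function $\nu$ is the convolution of $1$ with a sequence of size $O(L)$ supported on $[1,x^{o(1)}]$.
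Split all variables dyadically, and keep the $O(L^3)$ pieces whose ranges meet the support of
$\psi(t/N)$. Call those from the last term of Vaughan's identity type II, and all others type I.

For $|\tau|\le x$, the function $y\mapsto\psi(y)(1+\alpha/(Ny))^{i\tau}$ and its first two derivatives
are at most $L^{O(1)}$. It therefore equals $\int\Psi_\tau(v)y^{iv}dv$, where
$\Psi_\tau(v)\ll L^{O(1)}(1+|v|)^{-2}$. For a piece with coefficients $c_t$, put
$F_0(\tau)=\sum_{t\equiv t_0\,(q)}c_tt^{i\tau}$. By Cauchy's inequality, its contribution is at most
\begin{equation}\label{mellin}
L^{O(1)}\int_{-\infty}^\infty\frac{I(v)\,dv}{(1+|v|)^2},
\qquad\text{where } I(v)=\int_{\X+v}|F_0(\tau)|^2d\tau.
\end{equation}
The range $|v|>x$ is negligible by the trivial bound $F_0\ll NL^{O(1)}$. We claim that
\begin{equation}\label{claim}
I(v)\ll N^2L^{O(1)}\quad(|v|\le x),\qquad
I(v)\ll N^2L^{O(1)}/T_0\quad(|v|\le T_0/2).
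\end{equation}
Then \eqref{mellin} is $\ll N^2L^{O(1)}/T_0$, and the lemma follows by taking $H_0$ large.

A type I piece has a variable of size $\gg N^{3/5}$ with coefficient $1$ or $\log$.
Lemma \ref{classical}(3) and partial summation give
$$
F_0(\tau)\ll NL^{O(1)}\bigl((1+|\tau|)^{-1}+x^{1/6}N^{-3/10}\bigr)\qquad(|\tau|\le2x).
$$
This implies \eqref{claim}, because $1/40+1/3<3/5$.

For a type II piece, detect the residue class by characters. We obtain products of three
Dirichlet polynomials. One of the two with coefficients $\mu\chi$ or $\Lambda\chi$ has length
$M_1\ll N^{1/2}$. It is $O(M_1)$ everywhere, and by Lemma \ref{classical}(4) it is $O(M_1/T_0)$ on
$\X+v$ when $|v|\le T_0/2$. The product of the other two is $\sum_{M<n\le4M}b_nn^{i\tau}$, with
$M\asymp N/M_1\gg N^{1/2}$ and $b_n\ll L$. We use the Hal\'asz--Montgomery argument.
By duality, Schur's test and Lemma \ref{classical}(3),
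\begin{align*}
\int_{\X+v}\Bigl|\sum b_nn^{i\tau}\Bigr|^2d\tau
&\le\sum|b_n|^2\cdot\sup_{\tau\in\X}\int_\X\Bigl|\sum_{M<n\le4M}n^{i(\tau-\tau')}\Bigr|d\tau'\\
&\ll ML^2\bigl(ML+x^{1/40+1/6}M^{1/2}\bigr)\ll M^2L^3.
\end{align*}
This proves \eqref{claim}.
\end{proof}

\section{A family of progressions}

Fix a large constant $C$, and set
$$
Y=\lfloor L^C\rfloor,\quad k=\lfloor Y^{\delta/2}\rfloor,\quad z=Y^2,\quad
D=Y^{1+2/\eta},\quad R=D^{1000/\eta},\quad N=\frac x{RD}.
$$
Thus $D\ge Y^3$, and all these parameters except $N$ are bounded by a power of $L$.
Implied constants may depend on $C$, but the constants $\kappa$, $s$ and $c$ introduced below do not.

Fix $d_0\in\{1,2\}$. Call $m$ \emph{admissible} if it is odd and $m\not\equiv d_0\pmod3$.
Every odd integer is admissible for at least one choice of $d_0$.

\begin{lemma}\label{family}
There is a set $\G$ of $kD$ pairs $(d,\beta)$ with the following properties.
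\begin{enumerate}
\item Each pair arises by \eqref{dbeta} from a branch without labels and a prime $p_0\in(D/Y,2D]$.
\item We have $D<d\le2D$, $1\le\beta\le3Y$ and $d\equiv d_0\pmod3$.
\item No prime $\ell\le z$ divides $d$, and no prime $5\le\ell\le z$ divides $d+\beta$.
\item $\G$ is partitioned into $D$ blocks of size $k$, and $d$ is constant on each block.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\mathcal T$ from Lemma \ref{types}, with $2b_0\equiv d_0\pmod3$. For $(a,b)\in\mathcal T$
consider the primes $p_0\in(D/a,3D/(2a)]$. Then (1) and (2) hold, and $d$ is odd.
Since $d+\beta=a(p_0+4)+3b$, a prime $\ell\ge5$ dividing $a$ divides neither $d$ nor $d+\beta$.
For any other $\ell\ge5$, condition (3) excludes at most two classes for $p_0$.
As $z\le(D/a)^\eta$, Lemma \ref{primesieve} leaves $\gg D/(a(\log Y)^3)$ choices.

We have $d-2\beta=a(p_0-2)$, and $a,d,\beta$ determine $b$ and $p_0$. By the divisor bound, each
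pair $(d,\beta)$ therefore arises $Y^{o(1)}$ times. So there are at least $2kD$ distinct pairs.
Divide those with a given $d$ into blocks of size $k$. At most $kD$ pairs are left over in all,
and we keep $D$ of the blocks.
\end{proof}

Fix one choice of $p_0$ for each pair in $\G$. Let $\U$ consist of the numbers $u=p+4$, with $p$ a
prime in $(R,3R/2]$, that have no prime factor up to $R^\eta$. For $j=(d,\beta,u)\in\G\times\U$ put
$$
A_j=du,\qquad B_j=2(d+\beta)u-4\beta,\qquad
\xi_j(m)=\one[A_j\mid m-B_j]-\frac1{A_j}.
$$
The numbers in Proposition \ref{form} are $A_jP+B_j$. Note that $\gcd(d,u)=1$ and
\begin{equation}\label{congruences}
B_j\equiv-4\beta\pmod u,\qquad B_j\equiv2\beta(u-2)\pmod d,\qquad \sum_j\frac1{A_j}\le k.
\end{equation}
Every prime factor of $A_j$ exceeds $z$. So $A_j$ has at most $\kappa$ prime factors, counted
with multiplicity, for an absolute constant $\kappa\ge2$. We assume that $C\ge\kappa$.

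Write $\mathbb E$ for the mean of a periodic function of $m$. Then $\mathbb E\,\xi_j=0$ and
$\sum_j\mathbb E|\xi_j|\le2k$. The next lemma shows that the moduli sharing a factor with a few given
moduli contribute much less, even when $m$ is restricted to a residue class.

\begin{lemma}\label{linked}
Let $Q$ be the least common multiple of at most $2s$ of the moduli $A_j$. For every $m_0$,
$$
\sum_{j:\ \gcd(A_j,Q)>1}\mathbb E\bigl(|\xi_j(m)|\ \big|\ m\equiv m_0\bmod Q\bigr)\ll_s1.
$$
\end{lemma}
\begin{proof}
Put $g_1=\gcd(d,Q)$, $g_2=\gcd(u,Q)$ and $g=g_1g_2>z$. The summand is at most
$$
\frac g{du}\one[g\mid m_0-B_j]+\frac1{du}.
$$
Since $Q$ has $O_s(1)$ divisors, we may fix $g_1$ and $g_2$. The sum of $g_1/d$ over the
multiples $d$ of $g_1$ in $(D,2D]$ is at most $2$. The same holds for $g_2/u$ with $u\in(R,2R]$.
There are at most $3Y$ values of $\beta$, so the terms $1/(du)$ contribute $O(Y/g)=O(1)$.

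For the other terms use \eqref{congruences}. If $g_2>1$, the condition $g_2\mid m_0+4\beta$
determines $\beta$, and the contribution is at most $4$. If $g_2=1$, then for each $\beta$ the
condition determines $u$ modulo $g_1$, because $g_1$ is coprime to $2\beta$. As $g_1\le R$, the
sum of $1/u$ over this class is $O(1/g_1)$. The contribution is then $O(Y/g_1)=O(1)$.
\end{proof}

For an arithmetic function $g$, define the weighted number of representations
$$
r_g(m)=\sum_j\sum_{t\ge1}g(t)\psi(t/N)\one[m=A_jt+B_j].
$$
All its terms have $x/20\le m\le9x$. We want $r_\Lambda=r_\nu+r_f$ to be positive for most $m$.
We first treat $r_\nu$.

\begin{lemma}\label{mainterm}
For all but $O(xL/k)$ admissible $m\in(x/2,x]$ we have $r_\nu(m)\gg k/(\log Y)^3$.
\end{lemma}
\begin{proof}
Let $\rho_j(m)=\one[\gcd(m-B_j,W)=1]$. For $m\in(x/2,x]$, the quotient $(m-B_j)/A_j$ lies in $[N/10,N]$. Hence
\begin{equation}\label{split}
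r_\nu(m)\ge\sum_j\frac{\rho_j(m)}{A_j}+\sum_j\rho_j(m)\xi_j(m).
\end{equation}

Fix an admissible $m$ and a pair $(d,\beta)$. We count the primes $p\in(R,3R/2]$ with $u=p+4\in\U$
and $\rho_j(m)=1$. Both $u$ and $m-B_j$ are odd. Modulo $3$ we exclude $p\equiv2$; then
$u\equiv2$ and $B_j\equiv d\not\equiv m$. For $5\le\ell\le R^\eta$ we exclude $p\equiv-4$.
If also $\ell\le z$, then $\ell\nmid d+\beta$, so $\ell\mid m-B_j$ for just one class of $p$, which we exclude.
Lemma \ref{primesieve} leaves $\gg R/(\log Y)^3$ primes. Thus the first sum in \eqref{split} is
$\gg k/(\log Y)^3$.

Now square the second sum and sum over all $m\in(x/2,x]$. For given $j,j'$, split $m$ into classes
modulo $A_jA_{j'}$, which is coprime to $W$. By Lemma \ref{brun}(1), the sum of $\rho_j\rho_{j'}$ has
the same main term in each class. The errors total $xe^{-\sqrt L}Y^{O(1)}$. Therefore
$$
\sum_{x/2<m\le x}\Bigl(\sum_j\rho_j(m)\xi_j(m)\Bigr)^2\ll x+x\sum_{j,j'}|\mathbb E\,\xi_j\xi_{j'}|.
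$$
Terms with coprime moduli vanish. By Lemma \ref{linked} with $Q=A_j$, the others sum to
$O(\sum_j\mathbb E|\xi_j|)=O(k)$. Chebyshev's inequality leaves $O(x(\log Y)^6/k)$ exceptions.
\end{proof}

Write $j\sim j'$ if $j$ and $j'$ have the same $u$ and their pairs lie in the same block.
This is an equivalence relation with classes of size $k$, and $A_j$ is constant on each class.
Define a matrix indexed by $\Z$ by
$$
E(m,m')=\sum_{j\sim j'}\xi_j(m)\,\one[m-B_j=m'-B_{j'}].
$$
It is real and symmetric. Its entries are bounded, and they vanish for $|m-m'|>12RY$.

\begin{lemma}\label{trace}
For each fixed positive integer $s$,
$$
\sum_{0\le m\le9x}E^{2s}(m,m)\ll_s x\,k^{4s-2s/(\kappa+1)}.
$$
\end{lemma}
\begin{proof}
The entry $E^{2s}(m,m)$ is a sum of products $\prod_{i=1}^{2s}\xi_{j_i}(m_i)$. The sum runs over
sequences of steps $j_i\sim j_i'$ with $\sum_i(B_{j_i'}-B_{j_i})=0$, and
$$
m_i=m+\sum_{i'<i}(B_{j'_{i'}}-B_{j_{i'}}).
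$$
There are $Y^{O(s)}$ sequences, and each product has period $Y^{O(s)}$. So we may replace the
sum over $m$ by $9x$ times the mean, with total error $Y^{O(s)}=o(x)$.

By the Chinese remainder theorem, a product has mean zero if one of its moduli is coprime to
all the others. Consider the remaining sequences. Call a step \emph{free} if its modulus is
coprime to all earlier moduli, and \emph{linked} otherwise. Each free step shares a prime with a
later step, which must be linked. The free moduli are pairwise coprime, so one linked step
accounts for at most $\kappa$ free steps. Hence at least $2s/(\kappa+1)$ steps are linked.

Fix which positions are linked, take absolute values, and drop the condition that the steps
sum to zero. Sum over the steps from last to first, each time conditioning on $m$ modulo the
least common multiple of the earlier moduli. For a free step, the sum over $j_i$ is at most $2k$.
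For a linked step it is $O_s(1)$, by Lemma \ref{linked}. Both bounds are uniform in the earlier
steps and in the residue class. In either case there are $k$ choices of $j_i'$.
A pattern with $\lambda$ linked steps therefore contributes $O_s(k^{4s-\lambda})$.
\end{proof}

\section{Almost all values}

It remains to show that $r_f$ seldom cancels $r_\nu$. Let $\M\subset\mathbb R/\Z$ be the union of the
arcs $|\theta-a/q|\le1/R$ with $1\le a\le q\le6Y$. We first deal with the frequencies outside $\M$.

\begin{lemma}\label{minor}
There is an absolute $c\in(0,1)$ with the following property. If $h:\Z\to\mathbb R$ satisfies
$\sum h(m)^2\le x$ and $|h|\le Y^3$, and $\widehat h$ vanishes on $\M$, then
$$
\sum_mh(m)r_f(m)\ll xL^2k^{1-c}.
$$
\end{lemma}
\begin{proof}
Let $h_0$ be the restriction of $h$ to $[0,9x]$. Let $\mathcal C$ run over the equivalence classes of
$\sim$, and write $A_{\mathcal C}$ for the common modulus in $\mathcal C$. There are at most $DR$ classes.
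By Cauchy's inequality and \eqref{fsquare},
\begin{equation}\label{cauchy}
\Bigl(\sum_mh(m)r_f(m)\Bigr)^2\ll xL^4\,\Sigma,\qquad
\Sigma=\sum_{\mathcal C}\ \sum_{n\equiv0\,(A_{\mathcal C})}\Bigl(\sum_{j\in\mathcal C}h_0(n+B_j)\Bigr)^2.
\end{equation}
Expanding the square gives $\Sigma=\Sigma_0(h_0)+\langle h_0,Eh_0\rangle$, where
$$
\Sigma_0(g)=\sum_{\mathcal C}\frac1{A_{\mathcal C}}\sum_{n\in\Z}\Bigl(\sum_{j\in\mathcal C}g(n+B_j)\Bigr)^2.
$$

For only $Y^{O(1)}$ pairs $(\mathcal C,n)$ do the points $n+B_j$ lie partly inside and partly
outside $[0,9x]$. Thus $\Sigma_0(h_0)\le\Sigma_0(h)+Y^{O(1)}$. By Parseval's identity,
$$
\Sigma_0(h)\le\frac1{RD}\int_{\theta\notin\M}|\widehat h(\theta)|^2
\sum_{\text{blocks }\mathcal B}\ \sum_{R<u\le2R}\Bigl|\sum_{(d,\beta)\in\mathcal B}e(2\beta(u-2)\theta)\Bigr|^2d\theta.
$$
For $\theta\notin\M$, the $k$ points $2\beta\theta$ in a block are $1/R$-separated, since
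$1\le2|\beta-\beta'|\le6Y$. Lemma \ref{classical}(1) gives $\Sigma_0(h)\ll kx$.

For the other term, Jensen's inequality for the spectral measure of $E$ gives
$$
\langle h_0,Eh_0\rangle^{2s}\le x^{2s-1}\langle h_0,E^{2s}h_0\rangle.
$$
The matrix $E^{2s}$ is positive semidefinite, so $2|E^{2s}(m,m')|\le E^{2s}(m,m)+E^{2s}(m',m')$.
Each of its rows has $O_s(RY)$ nonzero entries. Hence
$\langle h_0,E^{2s}h_0\rangle\ll_sRY^7\sum_{0\le m\le9x}E^{2s}(m,m)$, and Lemma \ref{trace} yields
$$
\langle h_0,Eh_0\rangle\ll_sx\,(RY^7)^{1/(2s)}k^{2-1/(\kappa+1)}.
$$
Now $RY^7$ is bounded by an absolute power of $k$. An absolute choice of $s$ therefore gives
$\Sigma\ll xk^{2-1/(2\kappa+2)}$. The lemma follows from \eqref{cauchy}, with $c=1/(4\kappa+4)$.
\end{proof}

On $\M$ we use the factorization $A_jt+B_j+4\beta=ud(t+\alpha)$, where $\alpha=2+2\beta/d$.

\begin{lemma}\label{major}
We have $\int_\M|\widehat{r_f}(\theta)|^2d\theta\ll x$.
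\end{lemma}
\begin{proof}
On an arc write $\theta=a/q+\vartheta$. Fix $(d,\beta)$ and the classes of $u$ and $t$ modulo $q$.
Up to a factor of absolute value one, this part of $\widehat{r_f}(\theta)$ is $\sum a_ne(n\vartheta)$, where
$$
a_n=\sum_{ud(t+\alpha)=n}f(t)\psi(t/N)
$$
and $u\in\U$ and $t$ run over their classes. There are $O(Y^2)$ arcs and $O(kDY^2)$ parts on each.
Since $Y^2(kDY^2)^2\le D^5$, it suffices to show that the integral for each part is $O(xD^{-5})$.

By Lemma \ref{parseval}, that integral is
\begin{equation}\label{UF}
\ll\frac1x\int_{-\infty}^\infty|U(\tau)F(\tau)|^2\min(1,T^2/\tau^2)\,d\tau,
\end{equation}
where $T=x/R$, $U(\tau)=\sum_uu^{i\tau}$, and $F$ is as in Lemma \ref{sparse}. The numbers
$d(t+\alpha)$ are distinct integers of size $O(T)$. So Lemma \ref{classical}(2) and \eqref{fsquare} give
$$
\int_{-V}^V|F(\tau)|^2d\tau\ll(V+T)NL^4.
$$
Put $\epsilon=1/200$. Summing this bound over dyadic ranges, we find that the $\tau$ with
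$|U(\tau)|\le R^{1-\epsilon}$ contribute $O(R^{1-2\epsilon}NL^4)$ to \eqref{UF}. Using $|U|\le R$, we
find that $|\tau|>x$ contributes $O(NL^4)$. Both are $O(xD^{-5})$, since $R^{2\epsilon}\ge D^{10}$.

Let $\X$ be the remaining set, on which $|\tau|\le x$ and $|U(\tau)|>R^{1-\epsilon}$.
Put $w=\lceil L/\log R\rceil$ and write $U^w=\sum b_nn^{i\tau}$. Then $n\le(2R)^w$ and $\sum b_n\le R^w$.
Each such $n$ has at most $\kappa w$ prime factors, so
$$
b_n\le w^{\kappa w}\le L^{\kappa w}\le R^{\epsilon w}.
$$
As $x\le R^w\le Rx$, Lemma \ref{classical}(2) gives
$$
|\X|\ll R^{-2w(1-\epsilon)}(2R)^wR^{(1+\epsilon)w}\le R^{4\epsilon w}\le(Rx)^{1/50}.
$$
Thus $|\X|\le x^{1/40}$ for large $x$. By Lemma \ref{sparse}, the set $\X$ contributes
$O_H(R^2xL^{-H})$ to \eqref{UF}. This is $O(xD^{-5})$ when $H$ is large enough.
\end{proof}

\begin{theorem}\label{main}
For every $K>0$, the number of $m\le x$ that are not H\"older values is $O_K(x/(\log x)^K)$.
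\end{theorem}
\begin{proof}
By Proposition \ref{form}, a pair $(j,t)$ counted by $r_\Lambda(m)$ shows that $m$ is realizable,
unless $t$ is a proper prime power or the primes $p_0$, $p=u-4$ and $t$ are incompatible.
Since $p_0<p<t$, incompatibility means that $p_0\mid p-1$, $p_0\mid t-1$ or $p\mid t-1$.
We have $p_0>D/Y\ge Y^2$. Counting integers in place of primes, we see that the number of
such unusable pairs $(j,t)$ is
$$
\ll kDR\left(\sqrt N+\frac N{Y^2}\right)\ll\frac xY.
$$

Take the admissible $m\in(x/2,x]$ that are not realizable. Remove those represented by an unusable
pair, and the exceptions in Lemma \ref{mainterm}. This removes $O(xL/k)$ integers.
Call the remaining set $\mathcal W$. On $\mathcal W$ we have $r_\Lambda=0$, and so
$$
\frac{k|\mathcal W|}{(\log Y)^3}\ll\sum_{m\in\mathcal W}r_\nu(m)=-\sum_{m\in\mathcal W}r_f(m).
$$

Write the indicator of $\mathcal W$ as $h+h'$, where $\widehat{h'}$ is the restriction of its Fourier
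transform to $\M$. Both functions are real, because $\M$ is symmetric. Both have squared
$\ell^2$ norm at most $x$. Since $\M$ is a disjoint union of $O(Y^2)$ intervals,
$$
|h'(n)|\ll Y^2\sum_{m\in\mathcal W}\frac1{1+|n-m|}\ll Y^2L.
$$
So Lemma \ref{minor} applies to $h$. By Parseval's identity and Lemma \ref{major},
$\sum h'(m)r_f(m)\ll x$. We conclude that
$$
|\mathcal W|\ll xL^3k^{-c}.
$$
Here $k\asymp L^{C\delta/2}$, and $c$ and $\delta$ are absolute. Choose $C$ large in terms of $K$,
and use both values of $d_0$. Then only $O_K(xL^{-K})$ odd integers in $(x/2,x]$ fail to be realizable.

Summing over dyadic intervals gives the same bound for the odd integers up to $x$.
By Lemma \ref{realize}, an integer that is not a H\"older value has an odd part that is not
realizable. The number of such integers up to $x$ is therefore
$$
\ll_K\sqrt x+\sum_{2^i\le\sqrt x}\frac{x}{2^iL^K}\ll\frac x{L^K}.\qedhere
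$$
\end{proof}

\section{Conclusions and future work}

The orders $n$ used here are quite special. Exactly three of their prime factors have out-degree
two, and all others have out-degree at most one. If those three primes are disallowed, the values
of H\"older's formula are the numbers of independent sets of forests. Our argument needs the
large variable $P$, so it does not settle the density question in Linek's problem.

The constant in Theorem \ref{main} is ineffective, because we use Siegel's theorem. Taking $Y$ to
be a small power of $x$ might give a power saving, but would require a different treatment of $\M$.
Showing that every large integer is a H\"older value seems to need a new idea. For a fixed $m$ the
quotients $(m-B_j)/A_j$ form a very sparse set, and we find primes in it only by averaging over $m$.

\end{document}
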